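\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\hv}{\mathrm{heavy}}

\title{Algorithmic Threshold for the Dense Subgraph Query Problem}
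\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider algorithms that search for a dense subgraph of $G(n,p)$ using $n^\delta$ adaptive edge queries and unlimited computation. For every $\delta\in[1,2)$ and every target density $\eta\in(p,1)$, we determine the largest attainable size to leading order. This solves the fully adaptive case of a problem of Cs\'oka and Pongr\'acz. The threshold is given by a finite-dimensional variational principle, and is attained in a bounded number of rounds by alternating filtering with exhaustive search. The matching upper bound adapts the recursive uniform concentration method of Huang and Sellke to algorithms with no stability properties. Our results hold for general i.i.d.\ edge weights, and give an explicit constant for the largest principal submatrix sum that can be found in a Gaussian matrix.
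\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the search for dense subgraphs of a random graph by algorithms that see only a small part of it. The densest subgraphs of $G(n,1/2)$ on $\Theta(\log n)$ vertices are well understood \cite{BBSV19}, but the known efficient algorithms fall short of them. The query model, which charges for inspecting a pair of vertices and makes computation free, is a setting in which such gaps can be proved unconditionally.

Following work on cliques by Feige, Gamarnik, Neeman, R\'acz and Tetali \cite{FGN20}, Cs\'oka and Pongr\'acz \cite{CP23} posed the \emph{maximum dense subgraph query problem}. Let $\alpha_\star(\delta,\ell,\eta)$ be the supremum of $\alpha$ such that some algorithm, making $n^\delta$ queries to $G(n,1/2)$ in $\ell$ rounds, finds $\alpha\log_2n$ vertices of edge density at least $\eta$ with high probability. The value $\ell=\infty$ means full adaptivity. The problem is to determine $\alpha_\star$. Cs\'oka and Pongr\'acz proved an upper bound for $\eta>3/4$, and the greedy algorithm of Das Sarma, Deshpande and Kannan \cite{DDK08} gives a lower bound. At the benchmark used in both papers, these read
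\begin{equation}\label{eq:benchmark}
2\le\alpha_\star(1,\infty,0.951)\le2.48227.
\end{equation}
To our knowledge, no value had been proposed for any $\delta<2$ and $\eta<1$.

Our main result determines $\alpha_\star(\delta,\infty,\eta)$ for all such $\delta$ and $\eta$, and shows that finitely many rounds attain it. Neither side of \eqref{eq:benchmark} is sharp: a numerical evaluation of our formula gives about $2.22$. The optimal algorithm builds its output in blocks, each found by exhaustive search among vertices that are well connected to the previous blocks.

The upper bound rests on an idea from spin glass theory. Huang and Sellke \cite{HS23} showed that the best densely branching tree of near-optima of a spherical spin glass can be built greedily, by applying a uniform concentration estimate of Subag \cite{Sub18} at every level of the tree. They deduced the exact threshold for Lipschitz algorithms. Query algorithms may run exhaustive searches and need not be stable in any sense. We show that uniform concentration nevertheless forces their outputs to decompose into greedy stages.

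\subsection{The Model and the Threshold $\ALG$}

Let $X=(X_e)$ be i.i.d.\ weights indexed by the pairs of $[n]$. We assume that $X_e$ is centered and non-constant, and that
\[
\psi(\theta)=\log\bbE e^{\theta X_e}<\infty\qquad\text{for all }\theta\in\mathbb R.
\]
The graph $G(n,p)$ corresponds to $X_e=\mathbf 1\{e\text{ is an edge}\}-p$. For $S\subseteq[n]$ let $H(S)=\sum_{e\subseteq S}X_e$. Fix $\alpha>0$ and $\delta\in[1,2]$, and set
\[
L=\log n,\qquad m=\lfloor\alpha L\rfloor.
\]
A \emph{query algorithm} reveals weights one at a time, choosing each pair as a function of the earlier answers and of independent randomness. It then outputs a set $K$ of $m$ vertices, aiming to maximize $H(K)$. The pairs inside $K$ need not have been queried. The algorithm uses $\ell$ \emph{rounds} if its queries form $\ell$ batches, each chosen before any answer in that batch is seen.

For $w,c\ge0$ define
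\begin{equation}\label{eq:phi}
\varphi(w,c)=\inf_{\theta>0}\frac{c+w\psi(\theta)}{\theta}.
\end{equation}
Informally, $\varphi(w,c)L^2$ is the largest of $e^{cL^2}$ independent sums of $wL^2$ weights. The true maximum of $H(K)/L^2$ converges in probability to $\OPT=\varphi(\alpha^2/2,\alpha)$. For $0\le x\le y$ and $a=y-x$, define the block value
\begin{equation}\label{eq:W}
W(x,y)=\max_{0\le s\le\delta/2}\Big[\varphi\big(xa,(1-s)a\big)+\varphi\big(a^2/2,sa\big)\Big].
\end{equation}
The algorithmic threshold is
\begin{equation}\label{eq:alg}
\ALG=V(0,\alpha),\qquad
V(x,y)=\sup_{D}\ \sup_{x=x_0<x_1<\dots<x_D=y}\ \sum_{d=1}^DW(x_{d-1},x_d),
\end{equation}
where $V(x,x)=0$. Our main results are the following two theorems.

\begin{theorem}\label{thm:hard}
Let $\eps>0$. The output $K$ of any algorithm making at most $n^{\delta+o(1)}$ queries satisfies, for all sufficiently large $n$,
\[
\bbP\big[H(K)/L^2\ge\ALG+\eps\big]\le\exp(-L^{3/2}).
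\]
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $\eps>0$ and $0=x_0<\dots<x_D=\alpha$. There is an algorithm making at most $n^\delta$ queries in $2D-1$ rounds such that, with probability $1-o(1)$,
\[
H(K)/L^2\ge\sum_{d=1}^DW(x_{d-1},x_d)-\eps.
\]
In particular, every value below $\ALG$ is attainable.
\end{theorem}

\paragraph{Interpretation of the Block Value.}
Suppose a set $B$ of $xL$ vertices has been chosen. Query the pairs between $B$ and $n^{1-o(1)}$ new vertices, and keep the $n^s$ vertices with the largest total weight to $B$. We call this set a \emph{pool}. Then query all pairs in the pool, which is affordable when $2s\le\delta$, and add its best $aL$ vertices to $B$. The two terms of \eqref{eq:W} are the weights gained between the new block and $B$, and inside the block. The ordinary greedy algorithm corresponds to infinitesimal blocks and attains $\int_0^\alpha\varphi(x,1)\,dx$.

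\subsection{Explicit Thresholds for Random Graphs and Gaussian Matrices}

In this subsection $\delta\in[1,2)$ and $\Lambda=(2+\delta)/(2-\delta)$.

\subsubsection{Dense Subgraphs of $G(n,p)$}

Fix $p\in(0,1)$, and define $\alpha_\star(\delta,\ell,\eta)$ for $G(n,p)$ using sets of $\lfloor\alpha\log_{1/p}n\rfloor$ vertices. For $c\in[0,\infty]$ let $\rho(c)\in[p,1]$ solve
\[
\rho\log\frac\rho p+(1-\rho)\log\frac{1-\rho}{1-p}=\min(c,1)\log\frac1p.
\]
For $\eta\in(p,1)$, the largest subgraph of density at least $\eta$ has $(\alpha_{\max}(\eta)+o(1))\log_{1/p}n$ vertices, where $\rho(2/\alpha_{\max})=\eta$ \cite{BBSV19}. Define
\begin{equation}\label{eq:eta}
\eta_\delta(\alpha)=\frac2{\alpha^2}\sup\sum_{d=1}^D\left[x_{d-1}a_d\,\rho\Big(\frac{1-s_d}{x_{d-1}}\Big)+\frac{a_d^2}2\,\rho\Big(\frac{2s_d}{a_d}\Big)\right],
\end{equation}
where the supremum is over $0=x_0<\dots<x_D=\alpha$ and $s_d\in[0,\delta/2]$, and $a_d=x_d-x_{d-1}$.

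\begin{theorem}\label{thm:graph}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item The supremum in \eqref{eq:eta} is attained with $D\le3+2\log_\Lambda\max(1,\alpha/\delta)$.
\item The function $\eta_\delta$ is continuous. It equals $1$ on $(0,1+\delta/2]$, and strictly decreases to $p$ on $[1+\delta/2,\infty)$.
\item For $\eta\in(p,1)$, the threshold $\alpha_\star=\alpha_\star(\delta,\infty,\eta)$ is the unique solution of $\eta_\delta(\alpha_\star)=\eta$, and $\alpha_\star<\alpha_{\max}(\eta)$. Moreover $\alpha_\star(\delta,\ell,\eta)=\alpha_\star$ whenever $\ell\ge5+4\log_\Lambda(\alpha_\star/\delta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p=1/2$ and $\delta=1$, the two-block choice $x_1=0.575$, $x_2=2.215$, $s_1=s_2=1/2$ has density about $0.951$, and is numerically close to optimal. No proof uses these numerical values. As $\eta\uparrow1$, the threshold tends to $1+\delta/2$, the clique size attained in \cite{FGN20}. We do not determine $\alpha_\star(\delta,\ell,\eta)$ for smaller values of $\ell$.
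\end{remark}

\subsubsection{Gaussian Weights}

For standard Gaussian weights $\varphi(w,c)=\sqrt{2wc}$ and $\OPT=\alpha^{3/2}$. The variational problem is scale invariant, and is solved by infinitely many blocks in geometric progression.

\begin{corollary}\label{cor:gauss}
For standard Gaussian weights $\ALG=C_\delta\,\alpha^{3/2}$, where
\begin{equation}\label{eq:Cdelta}
C_\delta=\max_{0\le y\le1/\Lambda}\ \frac{1-y}{1-y^{3/2}}\left(\sqrt{(2-\delta)y}+\sqrt{\delta(1-y)/2}\right),
\end{equation}
and no finite partition attains the supremum in \eqref{eq:alg}. For $G(n,p)$, we have $\alpha_\star(\delta,\infty,\eta)/\alpha_{\max}(\eta)\to C_\delta^2$ as $\eta\downarrow p$.
\end{corollary}

For example $C_1\approx0.954$, while the greedy algorithm attains the constant $2\sqrt2/3\approx0.943$.

\subsection{Uniform Concentration as a Barrier to Query Algorithms}

The argument of \cite{HS23} considers a center together with many orthogonal increments from it. The average gain over the increments concentrates so well that one can take a union bound over all centers. Hence no choice of center makes the next step better than typical, and by recursion no tree beats the greedy one.

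We use this principle twice. First, the center is the set $B$ of vertices chosen so far, and the increments are distinct new vertices. This shows that no $B$ has an atypically good supply of neighbors, apart from polylogarithmically many exceptions (Proposition~\ref{prop:rows}). Second, the center is a pool, and the increments are edge-disjoint subsets of it. This shows that no pool has an atypically good supply of heavy subsets, apart from those containing a \emph{fingerprint} from a short list (Proposition~\ref{prop:finger}). Since the output vertices may come from pools of very different sizes, no single number of replicas works here. We instead expose the vertices in order of popularity, and branch into about $iL$ replicas at level $i$.

Exceptional sets do exist, but fingerprints are too cheap to describe for an algorithm to profit from them. As the queries proceed, we move each fingerprint that appears in $K$ into $B$. The set $B$ always lies in a list of size $e^{o(L^2)}$ known to the algorithm, so later queries inside $B$ gain nothing. The rest of $K$ obeys the typical bounds. This splits $K$ into stages, each of which is no better than one exhaustive search over pools of various sizes. A rearrangement argument (Proposition~\ref{prop:stage}) then shows that pools of a single size suffice, which gives \eqref{eq:alg}.

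\subsection{Further Related Work}

Query lower bounds for cliques appear in \cite{FGN20,CFGH19,ABHM21,FF21,CP23}. They count candidate sets through matchings in the graph of queried pairs, as does the bound for dense subgraphs in \cite{CP23}. Planted versions of the problem are studied in \cite{RS20,HMP21}.

Large submatrices of Gaussian matrices are studied in \cite{BDN17,GL18}. The branching overlap gap property was introduced in \cite{HS21}. It yields sharp thresholds for online algorithms in graph alignment \cite{DGH25} and in the submatrix problem \cite{BGG25}; for Lipschitz algorithms see also \cite{HSS26,MS26}. These results restrict how the algorithm uses its input, whereas Theorem~\ref{thm:hard} restricts only how much of the input is read.

Several smaller ingredients have precedents. Dividing time according to the number of queries inside the output is from \cite{FGN20}, and martingale weights are used in \cite{CFGH19}. The proof of Proposition~\ref{prop:rows} is a weighted form of the disjoint-family bound of \cite{ET90}. Fingerprints are borrowed from the container method \cite{BMS15,ST15}, and Lemma~\ref{lem:pool} is a combinatorial relative of the pinning lemmas of \cite{Mon08,RT12}. Lemma~\ref{lem:block} combines the second moment method with concentration as in \cite{Fri90}.

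\subsection{Notation and Basic Facts}

Logarithms without a base are natural. For disjoint $S,B$ we write $H(S,B)=\sum_{u\in S,v\in B}X_{uv}$. For $\pi:[n]\to[0,\infty)$ we write $\pi(S)=\prod_{u\in S}\pi(u)$. Shannon entropy, mutual information and relative entropy are denoted by $\Ent$, $I(\cdot\,;\cdot)$ and $\KL$.

\begin{fact}\label{fact:phi}
The function $\varphi$ is continuous, concave, $1$-homogeneous and non-decreasing in each argument, and $\varphi(w,0)=\varphi(0,c)=0$. Moreover
\[
\varphi(w,c)+\varphi(w',c')\le\varphi(w+w',c+c'),\qquad\varphi(w,\lambda c)\le\lambda\varphi(w,c)\quad(\lambda\ge1).
\]
Also $V\ge0$ and $V(x,y)+V(y,z)\le V(x,z)$.
\end{fact}

\begin{proof}
As an infimum of linear functions with non-negative coefficients, $\varphi$ is concave, homogeneous, monotone and upper semi-continuous. It vanishes on the axes because $\psi'(0)=0$, which gives continuity there. The remaining claims follow directly.
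\end{proof}

Appendix~\ref{app:general} reduces Theorems~\ref{thm:hard} and \ref{thm:alg} to weights that take finitely many values, all in $[-1,1]$. We assume this in Sections~\ref{sec:hard}, \ref{sec:uc} and \ref{sec:alg}.

\section{Query Lower Bounds from a Greedy Decomposition}\label{sec:hard}

In this section we prove Theorem~\ref{thm:hard} from three propositions, whose proofs are given in Sections~\ref{sec:uc} and \ref{sec:var}.

\subsection{Partial Information and Pools}

Fix $\eps\in(0,1)$ with $1/\eps$ an integer, and let $n$ be large. Implicit constants may depend on $\alpha$, $\eps$ and the law of the weights, but not on the algorithm. By conditioning on its randomness, we may assume that the algorithm is deterministic and never repeats a query. By adding queries, we may assume that it queries every pair in $K$, and that it makes exactly $Q$ queries, where $Q\le\binom n2$ and $2Q\le n^{\delta+\eps}$.

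Let $\Gamma_t$ be the graph formed by the first $t$ queried pairs, and $\cF_t$ the $\sigma$-algebra generated by their answers. Let $X^t_e=X_e\mathbf 1\{e\in\Gamma_t\}$. Given $\cF_t$, the weights outside $\Gamma_t$ are i.i.d.\ with their original law. The same holds at stopping times.

The first lemma assigns to each vertex $u$ a pool of size $n^{s(u)}$, in such a way that most queried pairs in $K$ join two pools between which all pairs could have been queried.

\begin{lemma}\label{lem:pool}
Let $\Gamma$ be a graph on $[n]$ with at most $Q$ edges, and let $C_0=2^{1+\eps^{-3}}$. To each $P\subseteq[n]$ with $|P|\le\eps^{-3}$ one can associate $s=s_{\Gamma,P}:[n]\to[0,1]$ with $\sum_un^{-s(u)}\le C_0$, so that the following holds. For each $m$-set $K$ there is a $P$ for which all but at most $\eps^2m^2$ edges $uv$ of $\Gamma$ inside $K$ satisfy
\begin{equation}\label{eq:afford}
s(u)+s(v)\le\delta+2\eps.
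\end{equation}
\end{lemma}

\begin{proof}
Let $N(u)$ be the neighborhood of $u$ in $\Gamma$. Partition $[n]$ into cells according to $N(v)\cap P$, and let $U_v$ be the cell of $v$. For a cell $U$, put
\[
U^*=\{u:|N(u)\cap U|\ge n^{-\eps}|U|\}.
\]
Counting edges gives $|U||U^*|\le2Qn^\eps\le n^{\delta+2\eps}$. Let $n^{s(u)}$ be the size of the smallest set of the form $U$ or $U^*$ that contains $u$. There are at most $C_0$ such sets, so $\sum_un^{-s(u)}\le C_0$. Also \eqref{eq:afford} holds whenever $u\in U_v^*$.

Start from $P=\emptyset$. If more than $\eps^2m^2$ edges in $K$ violate \eqref{eq:afford}, then some $u$ has more than $\eps^2m$ neighbors $v\in K$ with $u\notin U_v^*$. Adding $u$ to $P$ replaces each such $U_v$ by $U_v\cap N(u)$, which is smaller by a factor of more than $n^\eps$. So $\sum_{v\in K}\log_n|U_v|\in[0,m]$ drops by more than $\eps^3m$. This happens fewer than $\eps^{-3}$ times.
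\end{proof}

\subsection{Uniform Bounds and the Stage Inequality}

Let $\Theta=\{\eps,2\eps,\dots,1/\eps\}$, and define $\varphi_\Theta$ by restricting \eqref{eq:phi} to $\theta\in\Theta$. Since $0\le\psi''\le1$, the derivative of $\psi(\theta)/\theta$ lies in $[0,1/2]$. Rounding $\theta$ up to $\Theta$, or down to $1/\eps$ if it is larger, gives
\begin{equation}\label{eq:discrete}
\varphi_\Theta(w,c)\le\varphi(w,c)+\eps(w+c).
\end{equation}
For $|B|\le m$ and $u\notin B$, define
\[
M_t(u;B)=\frac1{|\Theta|}\sum_{\theta\in\Theta}\exp\Bigg(\sum_{v\in B:\,uv\in\Gamma_t}\big(\theta X_{uv}-\psi(\theta)\big)\Bigg).
\]
This is a martingale in $t$ with mean $1$. For fixed $B$, each query changes $M_t(u;B)$ for at most one $u$. Hence products of these martingales over distinct $u$ are again martingales. Let $T(t,B)$ be the set of $\lceil L^3\rceil$ vertices $u\notin B$ with the largest $M_t(u;B)$. Ties are always broken by index.

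\begin{proposition}\label{prop:rows}
With probability at least $1-e^{-L^2}$, for all $t\le Q$ and $|B|\le m$,
\[
\sum_{u\notin B\cup T(t,B)}M_t(u;B)\le2n.
\]
\end{proposition}

\begin{definition}
A \textbf{tilted set} is a pair $\omega=(S,\theta)$, where $|S|\le m$ and $\theta:\binom S2\to\Theta\cup\{0\}$ has the following form: $S$ can be divided into at most $1+1/\eps$ classes so that $\theta_{uv}$ depends only on the classes of $u$ and $v$. Its \textbf{score} is
\[
f(\omega;X)=\sum_{e\subseteq S}\big(\theta_eX_e-\psi(\theta_e)\big).
\]
We say that $\omega$ \textbf{avoids} a family $\cC$ of sets if no member of $\cC$ is a subset of $S$.
\end{definition}

Each $S$ carries $e^{O(L)}$ tilts, and each term of the score has absolute value at most $2/\eps$. Let $k=\lceil\sqrt L\rceil$.

\begin{proposition}\label{prop:finger}
There is a constant $C_1$ such that the following holds with probability at least $1-e^{-L^2}$. For all $t\le Q$ and all $\pi:[n]\to[0,1]$ with $\sum_u\pi(u)\le1$, there is a family $\cC$ of at most $e^{C_1L}$ sets of size $k$ such that
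\[
\sum_{\omega=(S,\theta)\text{ avoiding }\cC}\pi(S)\,e^{f(\omega;X^t)}\le e^{C_1L^{3/2}}.
\]
\end{proposition}

The members of $\cC$ are the fingerprints. Note that $\pi$ may depend arbitrarily on the weights.

The last ingredient is deterministic. Sums indexed by $ij$ run over unordered pairs, with $i=j$ allowed.

\begin{proposition}\label{prop:stage}
Let $x\ge0$ and let $\cI$ be a finite set. Let $a_i>0$, $s_i\in[0,1]$ and $c_{ij}\ge0$ for $i,j\in\cI$. Put $a=\sum_ia_i$, $w_{ii}=a_i^2/2$, and $w_{ij}=a_ia_j$ for $i\ne j$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\sum_{ij\subseteq\cJ}c_{ij}\le\sum_{i\in\cJ}a_is_i$ for all $\cJ\subseteq\cI$;
\item $c_{ij}=0$ whenever $s_i+s_j>\delta$.
\end{enumerate}
Then
\begin{equation}\label{eq:stage}
\sum_i\varphi\big(xa_i,(1-s_i)a_i\big)+\sum_{ij}\varphi(w_{ij},c_{ij})\le V(x,x+a).
\end{equation}
\end{proposition}

\subsection{The Tree of Reachable Sets}

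Call a time $t$ \emph{regular} if the conclusions of Propositions~\ref{prop:rows} and \ref{prop:finger} hold at $t$. This event lies in $\cF_t$. A \emph{center} is a triple $\zeta=(t,P,B)$ with $0\le t\le Q$, $|P|\le\eps^{-3}$ and $|B|\le m$. With $s=s_{\Gamma_t,P}$, define for $t'\ge t$
\begin{equation}\label{eq:pi}
\pi^\zeta_{t'}(u)=\frac{n^{-s(u)}}{2C_0}+\frac{M_{t'}(u;B)}{4n},\qquad u\notin B\cup T(t,B),
\end{equation}
and $\pi^\zeta_{t'}(u)=0$ for all other $u$.

If $t$ is regular, then $\sum_u\pi_t^\zeta(u)\le1$. In this case let $\cC(\zeta)$ consist of the family that Proposition~\ref{prop:finger} provides for $\pi_t^\zeta$, chosen by a fixed rule, together with all $k$-subsets of $T(t,B)$. Otherwise let $\cC(\zeta)=\emptyset$. The family $\cC(\zeta)$ is $\cF_t$-measurable and has size $e^{O(L)}$.

\begin{definition}
A set of at most $m$ vertices is \textbf{reachable by time $t$} if it can be obtained from $\emptyset$ in at most $m/k$ steps of the form $B\mapsto B\cup F$, where $F\in\cC(t',P,B)$ for some $t'\le t$ and some $P$. Let $\cB_t$ be the family of such sets.
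\end{definition}

The family $\cB_t$ is $\cF_t$-measurable. Each step has $e^{O(L)}$ choices, so $|\cB_t|\le e^{O(L^{3/2})}$.

\begin{lemma}\label{lem:good}
There is a constant $C_2$ such that the following holds with probability at least $1-e^{-2L^{3/2}}$. All times are regular, and for every center $\zeta=(t,P,B)$ with $B\in\cB_t$:
\begin{enumerate}[label=(\alph*)]
\item every tilted set $\omega=(S,\theta)$ avoiding $\cC(\zeta)$ satisfies
\[
f(\omega;X^t)\le\sum_{u\in S}\log\frac1{\pi_Q^\zeta(u)}+C_2L^{3/2};
\]
\item every $S\subseteq B$ satisfies $\sum_{e\subseteq S,\,e\notin\Gamma_t}X_e\le C_2L^{7/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$, condition on $\cF_t$, and suppose that $t$ is regular. Fix $P$ and $B\in\cB_t$. For every $S$, the process $(\pi^\zeta_{t'}(S))_{t'\ge t}$ is a martingale. Therefore
\[
\bbE\Bigg[\sum_{\omega\text{ avoiding }\cC(\zeta)}\pi_Q^\zeta(S)e^{f(\omega;X^t)}\,\Bigg|\,\cF_t\Bigg]
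=\sum_{\omega\text{ avoiding }\cC(\zeta)}\pi_t^\zeta(S)e^{f(\omega;X^t)}\le e^{C_1L^{3/2}}.
\]
By Markov's inequality, (a) fails with conditional probability at most $e^{(C_1-C_2)L^{3/2}}$. By Hoeffding's inequality, (b) fails with conditional probability at most $2^m\exp(-C_2^2L^{3/2}/\alpha^2)$. For large $C_2$ we can sum these bounds over the $e^{O(L^{3/2})}$ choices of $(P,B)$, and then over $t$. Finally, all times are regular with probability at least $1-2e^{-L^2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

We work on the event of Lemma~\ref{lem:good}. The rest of the argument is deterministic.

\paragraph{Step 1: Division into Stages.}
Let $J=\eps^{-2}$. Choose times $0=t_0\le\dots\le t_J=t_{J+1}=Q$ so that at most $\eps^2m^2$ pairs of $K$ are queried in each interval $(t_d,t_{d+1}]$. Let $P_d$ be given by Lemma~\ref{lem:pool} for $\Gamma_{t_d}$ and $K$.

Start from $B=\emptyset$, and do the following for $d=0,\dots,J$ in turn. While some $F\in\cC(t_d,P_d,B)$ is a subset of $K\setminus B$, replace $B$ by $B\cup F$. Let $B_d$ be the value of $B$ when this stops. Each replacement adds $k$ vertices of $K$, so $B_d\in\cB_{t_d}$. Moreover $K\setminus B_d$ contains no member of $\cC(t_d,P_d,B_d)$.

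Put $B_{J+1}=K$ and $A_d=B_{d+1}\setminus B_d$. Then
\begin{equation}\label{eq:telescope}
H(K)=H(B_0)+\sum_{d=0}^J\big[H(A_d,B_d)+H(A_d)\big],
\end{equation}
and $H(B_0)\le C_2L^{7/4}$ by Lemma~\ref{lem:good}(b) at time $0$.

Fix $d$. Write $\zeta=(t,P,B)=(t_d,P_d,B_d)$ and $s=s_{\Gamma_t,P}$, and let $A=A_d\setminus T(t,B)$. Fewer than $k$ vertices of $A_d$ lie in $T(t,B)$. So replacing $A_d$ by $A$ changes the $d$-th term of \eqref{eq:telescope} by at most $km=o(L^2)$. Lemma~\ref{lem:good}(a) applies to every tilted subset of $A$.

\paragraph{Step 2: Classes.}
For $u\in A$ let $\hat s(u)=-\log_n\pi_Q^\zeta(u)$. By \eqref{eq:pi}, $\hat s(u)\le s(u)+O(1/L)$. Define $i(u)$ by truncating $\hat s(u)$ to $[0,1]$ and rounding up to a multiple of $\eps$. With $z_-=\max(-z,0)$, we have
\begin{equation}\label{eq:round}
i(u)-\eps-\hat s(u)_-\le\hat s(u)\le i(u)+O(1/L),\qquad i(u)\le s(u)+2\eps.
\end{equation}
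Lemma~\ref{lem:good}(a), applied with $S=\{u\in A:\hat s(u)<0\}$ and $\theta=0$, gives
\begin{equation}\label{eq:neg}
\sum_{u\in A}\hat s(u)_-\le C_2L^{1/2}.
\end{equation}
Let $\cI\subseteq\{0,\eps,\dots,1\}$ be the set of values taken by $i(u)$, and let $A^i=\{u\in A:i(u)=i\}$. Put $x=|B|/L$ and $a_i=|A^i|/L$, and define $a$ and $w_{ij}$ as in Proposition~\ref{prop:stage}.

\paragraph{Step 3: Pairs Between $A$ and $B$.}
All pairs of $K$ are queried by time $Q$. So for $u\in A$ and $\theta\in\Theta$,
\[
\exp\big(\theta H(\{u\},B)-|B|\psi(\theta)\big)\le|\Theta|\,M_Q(u;B)\le4|\Theta|\,n^{1-\hat s(u)}.
\]
Take logarithms, sum over $u\in A^i$, and use \eqref{eq:round} and \eqref{eq:neg}. Optimizing over $\theta$ yields
\begin{equation}\label{eq:cross}
H(A^i,B)/L^2\le\varphi_\Theta\big(xa_i,(1-i+\eps)a_i\big)+o(1).
\end{equation}

\paragraph{Step 4: Pairs Inside $A$.}
The pairs of $A$ outside $\Gamma_{t_{d+1}}$ have total weight at most $C_2L^{7/4}$. For $d<J$ this follows from Lemma~\ref{lem:good}(b), since $A\subseteq B_{d+1}\in\cB_{t_{d+1}}$. For $d=J$ there are no such pairs.

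Next consider the pairs of $A$ that are queried during $(t_d,t_{d+1}]$, or that lie in $\Gamma_t$ and violate \eqref{eq:afford}. Their number is at most $\min(|A|^2,2\eps^2m^2)\le2\eps m|A|$. By \eqref{eq:round}, every pair with $i(u)+i(v)>\delta+6\eps$ violates \eqref{eq:afford}. Let $h_{ij}L^2$ be the sum of $X^t_{uv}$ over the pairs with one endpoint in $A^i$ and the other in $A^j$. Then
\begin{equation}\label{eq:inside}
H(A)/L^2\le\sum_{ij:\,i+j\le\delta+6\eps}h_{ij}+2\eps\alpha a+o(1).
\end{equation}
For $i+j\le\delta+6\eps$, let
\[
c^\circ_{ij}=\max_{\theta\in\Theta\cup\{0\}}\big(\theta h_{ij}-w_{ij}\psi(\theta)\big)\ge0,
\]
and let $\theta_{ij}$ be a maximizer. For the other $ij$ let $c^\circ_{ij}=\theta_{ij}=0$. Given $\cJ\subseteq\cI$, apply Lemma~\ref{lem:good}(a) to $\bigcup_{i\in\cJ}A^i$ with the tilts $\theta_{ij}$. There are at most $w_{ij}L^2$ pairs of type $ij$, and $\psi\ge0$. So \eqref{eq:round} gives
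\[
\sum_{ij\subseteq\cJ}c_{ij}^\circ\le\sum_{i\in\cJ}a_i\,i+C_3L^{-1/2}
\]
for a constant $C_3$. Setting $c_{ij}=\max(c_{ij}^\circ-C_3L^{-1/2},0)$, we obtain
\begin{equation}\label{eq:costs}
\sum_{ij\subseteq\cJ}c_{ij}\le\sum_{i\in\cJ}a_i\,i\quad(\cJ\subseteq\cI),\qquad
h_{ij}\le\varphi_\Theta(w_{ij},c_{ij})+o(1)\quad(i+j\le\delta+6\eps).
\end{equation}

\paragraph{Step 5: Summation.}
Let $\lambda=1+6\eps$. Since $\delta+6\eps\le\lambda\delta$, the numbers $s_i=i/\lambda$ and $c_{ij}/\lambda$ satisfy the hypotheses of Proposition~\ref{prop:stage}. Also $1-i+\eps\le\lambda(1-s_i)$. By Fact~\ref{fact:phi},
\[
\sum_i\varphi\big(xa_i,(1-i+\eps)a_i\big)+\sum_{ij}\varphi(w_{ij},c_{ij})\le\lambda V(x,x+a).
\]
The first arguments on the left sum to at most $\alpha a$, and the second to at most $2a$. Combining this with \eqref{eq:discrete}, \eqref{eq:cross}, \eqref{eq:inside} and \eqref{eq:costs} gives
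\[
\frac{H(A_d,B_d)+H(A_d)}{L^2}\le\lambda V\Big(\frac{|B_d|}L,\frac{|B_{d+1}|}L\Big)+\eps(3\alpha+2)\frac{|A_d|}L+o(1).
\]
We sum over the $J+1$ stages in \eqref{eq:telescope} and use superadditivity of $V$. The result is
\[
H(K)/L^2\le(1+6\eps)\ALG+\eps(3\alpha+2)\alpha+o(1).
\]
Since $\eps$ can be taken arbitrarily small, the theorem follows, with failure probability $e^{-2L^{3/2}}$ for finitely supported weights.\qed

\section{Fingerprints from Uniform Concentration}\label{sec:uc}

\subsection{Uniformity over Chosen Sets}

\begin{proof}[Proof of Proposition~\ref{prop:rows}]
Let $R=\lceil L^3\rceil$. For fixed $(t,B)$, let $\Sigma$ be the sum of $\prod_{b=1}^RM_t(u_b;B)$ over ordered $R$-tuples of distinct vertices outside $B$. Each product has mean $1$, so $\Sigma\le(2n)^R$ with probability at least $1-2^{-R}$. There are $e^{O(L^2)}$ pairs $(t,B)$, so this bound holds for all of them with the required probability.

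Now evaluate $\Sigma$ by summing over $u_R$, then over $u_{R-1}$, and so on. Each of these sums omits fewer than $R$ vertices outside $B$, and so is at least $\sum_{u\notin B\cup T(t,B)}M_t(u;B)$. Hence the $R$-th power of this quantity is at most $\Sigma\le(2n)^R$.
\end{proof}

\subsection{Recursive Uniform Concentration over Pools}

Let $\nu$ be a probability measure on tilted sets. List the vertices as $v_1,\dots,v_n$ in decreasing order of $\nu(v\in S)$, and define the rank $r(v_i)=i$. Then $\nu(v_i\in S)\le m/i$. For $j<i$, call the pair $v_iv_j$ \emph{heavy} if
\[
\nu(v_i,v_j\in S)>\frac1{L^2i}.
\]
Since $\sum_{j<i}\nu(v_i,v_j\in S)\le m^2/i$,
\begin{equation}\label{eq:outdeg}
\text{each vertex forms a heavy pair with at most $m^2L^2$ vertices of smaller rank.}
\end{equation}
Let $\hv(S)$ be the number of heavy pairs in $S$, and define
\[
\Psi(\nu;X)=\Ent(\nu)+\bbE_{\omega\sim\nu}\Big[f(\omega;X)-\sum_{u\in S}\log r(u)-\frac4\eps\,\hv(S)\Big].
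\]
The next lemma is the main estimate of the paper. The measure $\nu$, and hence the ranks, may be chosen after seeing all the weights.

\begin{lemma}\label{lem:uc}
Let $\cE$ be an event with $\bbP(\cE)\ge e^{-L^2}$, and let $\nu$ be any function of $X$ on $\cE$. Then $\bbE[\Psi(\nu;X)\mid\cE]\le O(L)$, uniformly in $\cE$ and $\nu$.
\end{lemma}

\begin{proof}
All probabilities and entropies below are conditional on $\cE$. Given $X$, sample $\omega\sim\nu$, and let $\hat\omega=(\hat S,\hat\theta)$ be its image under the relabeling $v_i\mapsto i$. Put $Y_{ij}=X_{v_iv_j}$ and $Y_i=(Y_{ij})_{j<i}$. Let $\beta$ denote the original product law on any set of weights.

\paragraph{The Cost of the Centers.}
Let $\Delta_i=\bbE\,\KL(\mathrm{Law}(Y_i\mid Y_{<i})\,\|\,\beta)\ge0$. A union bound over $(v_1,\dots,v_i)$ shows that the law of $Y_{\le i}$ is pointwise at most $e^{L^2}n^i\beta$. By the chain rule, $\Delta_1+\dots+\Delta_i\le L^2+iL$ for every $i$. Set $R_i=i\lceil L\rceil$. Summation by parts gives
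\begin{equation}\label{eq:centers}
\sum_{i=1}^n\frac{\Delta_i}{R_i}\le\frac1L\Big(L^2+L\sum_{i=1}^n\frac1i\Big)=O(L).
\end{equation}

\paragraph{Branching at Level $i$.}
Fix $i$ and write $R=R_i$. Given $Y_{\le i}$, sample independent replicas $\underline\omega=(\omega^1,\dots,\omega^R)$ from the conditional law of $\hat\omega$. Subadditivity of entropy and conditional independence give
\begin{equation}\label{eq:replica}
I(\underline\omega;Y_i\mid Y_{<i})=\Ent(\underline\omega\mid Y_{<i})-R\,\Ent(\hat\omega\mid Y_{\le i})\le R\,I(\hat\omega;Y_i\mid Y_{<i}).
\end{equation}
For $j<i$, if exactly one replica contains both $i$ and $j$, let $\bar\theta_j$ be its tilt on this pair. Otherwise let $\bar\theta_j=0$. Define
\[
G=\sum_{j<i}\big(\bar\theta_jY_{ij}-\psi(\bar\theta_j)\big).
\]
For fixed $\underline\omega$, the function $e^G$ of $Y_i$ has mean $1$ under $\beta$. By the Gibbs variational principle and \eqref{eq:replica},
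\begin{equation}\label{eq:DV}
\bbE G\le\bbE\,\KL\big(\mathrm{Law}(Y_i\mid Y_{<i},\underline\omega)\,\|\,\beta\big)=I(\underline\omega;Y_i\mid Y_{<i})+\Delta_i\le R\,I(\hat\omega;Y_i\mid Y_{<i})+\Delta_i.
\end{equation}

Let $f_{ij}=\hat\theta_{ij}Y_{ij}-\psi(\hat\theta_{ij})$ if $i,j\in\hat S$, and $f_{ij}=0$ otherwise. Let $z_{ij}=\nu(v_i,v_j\in S)$ and
\[
q_{ij}=\bbP(i,j\in\hat S\mid Y_{\le i})=\bbE[z_{ij}\mid Y_{\le i}].
\]
By symmetry of the replicas,
\begin{equation}\label{eq:collide}
\frac{\bbE G}R=\sum_{j<i}\bbE\big[f_{ij}(1-q_{ij})^{R-1}\big]\ge\sum_{j<i}\bbE f_{ij}-\frac2\eps\sum_{j<i}\bbE\big[q_{ij}\min(1,Rq_{ij})\big].
\end{equation}
The function $\chi(z)=Rz^2/(1+Rz)$ is convex on $[0,\infty)$, and $\chi(z)\le z\min(1,Rz)\le2\chi(z)$. By Jensen's inequality, replacing $q_{ij}$ by $z_{ij}$ in the last sum costs at most a factor $2$. So \eqref{eq:DV} and \eqref{eq:collide} give
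\begin{equation}\label{eq:level}
\sum_{j<i}\bbE f_{ij}\le I(\hat\omega;Y_i\mid Y_{<i})+\frac{\Delta_i}{R_i}+\frac4\eps\sum_{j<i}\bbE\big[z_{ij}\min(1,R_iz_{ij})\big].
\end{equation}

\paragraph{Summing over Levels.}
The sum of $z_{ij}$ over heavy pairs is $\bbE_\nu\hv(S)$. All other pairs have $R_iz_{ij}\le2/L$, and $\sum_{i}\sum_{j<i}z_{ij}\le m^2$. Summing \eqref{eq:level} over $i$ and using \eqref{eq:centers}, we get
\[
\bbE f(\omega;X)\le I(\hat\omega;Y)+\frac4\eps\,\bbE\,\hv(S)+O(L).
\]
Since $Y$ is a function of $X$, we have $I(\hat\omega;Y)\le I(\hat\omega;X)=\Ent(\hat\omega)-\bbE\,\Ent(\nu)$. Finally, the numbers $\prod_{i\in U}i^{-1}$ sum to $\prod_{i=1}^n(1+1/i)=n+1$ over all $U\subseteq[n]$, and each set carries $e^{O(L)}$ tilts. Therefore
\[
\Ent(\hat\omega)\le\bbE\sum_{i\in\hat S}\log i+O(L)=\bbE\sum_{u\in S}\log r(u)+O(L).
\]
These three estimates prove the lemma.
\end{proof}

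\subsection{Extracting the Fingerprints}

\begin{proof}[Proof of Proposition~\ref{prop:finger}]
Let $\tau$ be the first time $t$ at which some $\nu$ satisfies $\Psi(\nu;X^t)>L^{3/2}$, and let $\cE=\{\tau\le Q\}$. On $\cE$, choose such a $\nu$ as a function of the first $\tau$ answers. For fixed $\nu$, the function $\Psi(\nu;\cdot)$ is affine. Also $\bbE[X\mid\cF_\tau]=X^\tau$ on $\cE$, because the weights are centered. If $\bbP(\cE)>0$, it follows that
\[
\bbE[\Psi(\nu;X)\mid\cE]=\bbE[\Psi(\nu;X^\tau)\mid\cE]>L^{3/2}.
\]
By Lemma~\ref{lem:uc}, $\bbP(\cE)<e^{-L^2}$ for large $n$.

Suppose that $\cE$ does not occur, and fix $t$ and $\pi$. We build $\cC$ iteratively, starting from the empty family. Let $Z$ be the current value of the sum in the proposition. Stop if $\log Z\le L^{3/2}+\frac4\eps(mk+1)$, which is $O(L^{3/2})$. Otherwise let $\nu$ be the probability measure on tilted sets avoiding $\cC$ with $\nu(\omega)=\pi(S)e^{f(\omega;X^t)}/Z$.

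The $i$-th largest value of $\pi$ is at most $1/i$. So the rearrangement inequality gives
\[
\sum_u\nu(u\in S)\log r(u)\le\sum_u\nu(u\in S)\log\frac1{\pi(u)}.
\]
Consequently
\[
\log Z=\Ent(\nu)+\bbE_\nu\big[f(\omega;X^t)+\log\pi(S)\big]\le\Psi(\nu;X^t)+\frac4\eps\,\bbE_\nu\hv(S).
\]
Hence $\bbE_\nu\hv(S)>mk+1$, which implies $\nu(\hv(S)>mk)\ge m^{-2}$. If $\hv(S)>mk$, then some vertex of $S$ forms heavy pairs with at least $k$ vertices of $S$ of smaller rank.

For each vertex $v$, add to $\cC$ all $k$-sets of vertices of smaller rank that form heavy pairs with $v$. By \eqref{eq:outdeg}, this adds at most $n(m^2L^2)^k=e^{O(L)}$ sets. It multiplies $Z$ by at most $1-m^{-2}$. Initially $Z\le e^{O(L^2)}$, so the procedure stops after $O(L^4)$ iterations.
\end{proof}

\section{Analysis of the Variational Principle}\label{sec:var}

\subsection{Pools of a Single Size Suffice}

\begin{proof}[Proof of Proposition~\ref{prop:stage}]
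We use induction on $|\cI|$. Let $E=\{ij:s_i+s_j\le\delta\}$. If $E$ is empty, the left side of \eqref{eq:stage} is at most $\varphi(xa,a)\le W(x,x+a)$. Otherwise put
\[
w=\sum_{ij\in E}w_{ij},\qquad\sigma=\sum_ia_is_i,\qquad r=\sigma/w,\qquad\bar c_{ij}=rw_{ij}\mathbf 1\{ij\in E\}.
\]
By Fact~\ref{fact:phi}, $\sum_{ij}\varphi(w_{ij},c_{ij})\le\varphi(w,\sigma)=\sum_{ij}\varphi(w_{ij},\bar c_{ij})$. By concavity, no point on the segment from $c$ to $\bar c$ makes the left side of \eqref{eq:stage} smaller than $c$ does. Condition (ii), and condition (i) for $\cJ=\cI$, hold on the whole segment. Replace $c$ by the last point of the segment at which all of (i) holds. We are then in one of two cases.

\paragraph{Case 1: Equality Holds in (i) for Some $\emptyset\ne\cJ\subsetneq\cI$.}
Let $x'=x+\sum_{j\in\cJ}a_j$. By induction, the terms of \eqref{eq:stage} involving only indices in $\cJ$ sum to at most $V(x,x')$. For $i\notin\cJ$ put
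\[
s_i'=s_i-a_i^{-1}\sum_{j\in\cJ}c_{ij}.
\]
Let $\cJ'\subseteq\cI\setminus\cJ$. Subtracting the equality for $\cJ$ from (i) for $\cJ\cup\cJ'$ gives $\sum_{ij\subseteq\cJ'}c_{ij}\le\sum_{i\in\cJ'}a_is_i'$. In particular $0\le s_i'\le s_i$, so (i) and (ii) hold on $\cI\setminus\cJ$ with $s'$ in place of $s$. By superadditivity,
\[
\varphi\big(xa_i,(1-s_i)a_i\big)+\sum_{j\in\cJ}\varphi(a_ia_j,c_{ij})\le\varphi\big(x'a_i,(1-s_i')a_i\big).
\]
By induction, the remaining terms of \eqref{eq:stage} sum to at most $V(x',x+a)$. This proves \eqref{eq:stage}.

\paragraph{Case 2: $c=\bar c$.}
If $\sigma\le\delta a/2$, the left side of \eqref{eq:stage} is at most $\varphi(xa,a-\sigma)+\varphi(a^2/2,\sigma)\le W(x,x+a)$. So assume that $\sigma>\delta a/2$. Since $w\le a^2/2$, the number $a'=\delta/r$ is then less than $a$. We will use two blocks, of sizes $a'$ and $a''=a-a'$.

Condition (i) is an equality for $\cI$. Subtracting (i) for $\cI\setminus\{i\}$ gives $a_is_i\le\sum_j\bar c_{ij}$, and hence
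\begin{equation}\label{eq:degree}
\sum_{j:\,s_j\le\delta-s_i}a_j\ge s_i/r.
\end{equation}
Regard $a_i$ as a mass placed at $s_i$. Split the total mass into its leftmost part, of mass $a'$, and the rest, dividing one atom if necessary. Let $\sigma'$ and $\sigma''$ be the contributions of the two parts to $\sigma$.

We claim that $\sigma'\le\delta a'/2$. Let $s_*$ be the largest location in the first part. The claim is clear if $s_*\le\delta/2$. Otherwise, by \eqref{eq:degree}, there is mass at least $s_*/r>a'/2$ at locations at most $\delta-s_*<s_*$, and all of it belongs to the first part. So $\sigma'\le\frac{a'}2(\delta-s_*)+\frac{a'}2s_*=\delta a'/2$, as claimed.

It follows that $\sigma'/r\le(a')^2/2$. Since $\sigma''\le a''$ and $\delta\ge1$, we also have $\sigma''/r\le a'a''$. By homogeneity and monotonicity, the second sum in \eqref{eq:stage} equals
\[
\varphi(\sigma'/r,\sigma')+\varphi(\sigma''/r,\sigma'')\le\varphi\big((a')^2/2,\sigma'\big)+\varphi(a'a'',\sigma'').
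\]
The first sum is at most $\varphi(xa',a'-\sigma')+\varphi(xa'',a''-\sigma'')$. The total is therefore at most
\[
W(x,x+a')+\varphi\big((x+a')a'',a''\big)\le W(x,x+a')+W(x+a',x+a).\qedhere
\]
\end{proof}

\subsection{Maximizers for Random Graphs}

In the rest of this section $\delta<2$.

\begin{lemma}\label{lem:merge}
For $x<y$ we have $W(x,y)\le V(x,y)\le\varphi\big((y^2-x^2)/2,y-x\big)$. If $y\le\Lambda x$, both inequalities are equalities. Otherwise the maximum in \eqref{eq:W} is attained at $s=\delta/2$.
\end{lemma}

\begin{proof}
The upper bound follows from superadditivity. The bracket in \eqref{eq:W} is concave in $s\in[0,1]$. By homogeneity, it equals the upper bound at $s=(y-x)/(y+x)$. This value is at most $\delta/2$ exactly when $y\le\Lambda x$.
\end{proof}

Thus deleting $x_d$ from a partition cannot lower its value if $x_{d+1}\le\Lambda x_{d-1}$. Call a partition \emph{reduced} if it has no such point.

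\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\kappa=\log(1/p)$. For centered Bernoulli weights, Legendre duality gives $\varphi(w,\kappa c)=w(\rho(c/w)-p)$. By homogeneity, $\ALG$ evaluated at $\alpha/\kappa$ equals $(\eta_\delta(\alpha)-p)\alpha^2/(2\kappa^2)$. So Theorems~\ref{thm:hard} and \ref{thm:alg} say that $\eta_\delta(\alpha)$ is the best density attainable on $\lfloor\alpha\log_{1/p}n\rfloor$ vertices.

(a) If $x_2\le\delta$, then the single block $[0,x_2]$ with $s=\delta/2$ has density $1$, so $x_1$ can be deleted. It therefore suffices to consider reduced partitions with $D=1$ or $x_2>\delta$. In the latter case $x_{2j}>\Lambda^{j-1}\delta$, which gives the bound on $D$. The supremum is attained by compactness, since $W$ is continuous and $W(x,x)=0$.

(b) Rescale the partition to $[0,1]$. Then $\alpha$ enters \eqref{eq:eta} only as a factor $1/\alpha$ in every argument of $\rho$. So $\eta_\delta$ is non-increasing. By concavity of $\rho$, the function $\alpha(\eta_\delta(\alpha)-p)$ is non-decreasing, and hence $\eta_\delta$ is continuous. By Lemma~\ref{lem:merge}, $\eta_\delta(\alpha)\le\rho(2/\alpha)$, which tends to $p$.

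If $\eta_\delta(\alpha)=1$, then the last block of a maximizer has $x_{D-1}\le1-s_D$ and $a_D\le2s_D$, so $\alpha\le1+\delta/2$. Conversely, $x_1=1-\delta/2$, $x_2=1+\delta/2$ and $s_1=s_2=\delta/2$ give density $1$.

Suppose that $\eta_\delta(\alpha)<1$. A maximizer has $s_d>0$ for all $d$, because $\rho$ has infinite slope at $0$ and finite slope elsewhere. Also $s_d<1$. So some term of \eqref{eq:eta} with a positive coefficient has its argument in $(0,1)$, where $\rho$ is strictly increasing. Hence $\eta_\delta(\alpha')>\eta_\delta(\alpha)$ for all $\alpha'<\alpha$.

(c) By (b), the equation $\eta_\delta(\alpha)=\eta$ has a unique solution. Theorem~\ref{thm:hard} rules out every larger $\alpha$. Theorem~\ref{thm:alg} attains every smaller $\alpha$ in $2D-1$ rounds, with $D$ as in (a). Finally take $\alpha=\alpha_{\max}(\eta)>2$ and a maximizer of \eqref{eq:eta}. The first term of its first block vanishes. Applying superadditivity to the other terms gives
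\[
\eta_\delta(\alpha)\le\rho\big(2(\alpha-(1-s_1)x_1)/\alpha^2\big)<\rho(2/\alpha)=\eta.
\]
Thus $\alpha_\star<\alpha_{\max}(\eta)$.
\end{proof}

\subsection{Explicit Solution for Gaussian Weights}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Here $W$ is homogeneous of degree $3/2$. Let $C=\sup_{0\le y<1}W(y,1)/(1-y^{3/2})$. Then $W(x,y)\le C(y^{3/2}-x^{3/2})$, so $\ALG\le C\alpha^{3/2}$. The partitions $0<\alpha y^D<\dots<\alpha y<\alpha$ with $D\to\infty$ give the reverse inequality.

For $y\ge1/\Lambda$, Lemma~\ref{lem:merge} gives
\[
\frac{W(y,1)^2}{(1-y^{3/2})^2}=\frac{(1-y)^2(1+y)}{(1-y^{3/2})^2}=1-\frac1{(1+y^{1/2}+y^{-1/2})^2},
\]
which is decreasing in $y$. So we may restrict to $y\le1/\Lambda$, where $s=\delta/2$ is optimal. This gives $C=C_\delta$. The function in \eqref{eq:Cdelta} has infinite positive slope at $y=0$. Hence $W(0,x_1)<C_\delta x_1^{3/2}$, and no finite partition is optimal.

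Now take centered Bernoulli weights, with variance $v=p(1-p)$. The quantity $\alpha^{-3/2}\ALG$ is $V(0,1)$ computed with $\varphi_\alpha(w,c)=\sqrt\alpha\,\varphi(w,c/\alpha)$ in place of $\varphi$. We have $\varphi(1,c)\le\sqrt{2c}$ for all $c$, and $\varphi(1,c)\sim\sqrt{2vc}$ as $c\to0$. So $\varphi_\alpha(w,c)\to\sqrt{2vwc}$ uniformly on compact sets as $\alpha\to\infty$.

Fix $y>0$. In a reduced partition of $[0,1]$, the blocks contained in $[0,y]$ contribute at most $\varphi_\alpha(y^2/2,y)\le y^{3/2}$, and the number of other blocks is bounded in terms of $y$. It follows that $\alpha^{-3/2}\ALG\to\sqrt v\,C_\delta$, while $\alpha^{-3/2}\OPT\to\sqrt v$. Solving $2\ALG/\alpha^2=\eta-p$ and $2\OPT/\alpha^2=\eta-p$ for $\alpha$ gives the limiting ratio $C_\delta^2$.
\end{proof}

\section{A Matching Block Algorithm}\label{sec:alg}

Let $g(c)=\varphi(1,c)$ and $\psi^*(h)=\sup_{\theta\ge0}(\theta h-\psi(\theta))$. By \eqref{eq:phi}, $\psi^*(g(c))\le c$. Since $\psi^*$ is convex and $\psi^*(0)=0$,
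\begin{equation}\label{eq:dual}
0<h<g(c)\quad\Longrightarrow\quad\psi^*(h)<c.
\end{equation}
Such an $h$ is below the largest possible weight. So $h=\psi'(\theta)$ for some $\theta>0$, and $\psi^*(h)=\theta h-\psi(\theta)$.

For Bernoulli weights the next lemma follows from \cite{BBSV19}. We include a proof that covers other laws.

\begin{lemma}\label{lem:block}
Let $s,a,\eps>0$. Let $U$ be a fixed set of $N=n^{s+o(1)}$ vertices, and let $b=(a+o(1))L$ be an integer. With probability $1-o(1)$, some $b$-subset $S\subseteq U$ has $H(S)\ge(\varphi(a^2/2,sa)-\eps)L^2$.
\end{lemma}

\begin{proof}
Fix $0<h<g(2s/a)$, let $\psi'(\theta)=h$, and put $\gamma=\psi^*(h)<2s/a$. Call a $b$-set $S\subseteq U$ \emph{good} if $|H(S_0)-h\binom{|S_0|}2|\le L^{7/4}$ for all $S_0\subseteq S$. If the law of each weight in $S$ is tilted by $e^{\theta X_e-\psi(\theta)}$, then $S$ is good with probability $1-o(1)$, by Hoeffding's inequality and a union bound. Undoing the tilt gives
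\[
\bbP(S\text{ is good})\ge\exp\Big(-\gamma\tbinom b2-O(L^{7/4})\Big).
\]
Suppose that $|S\cap S'|=j$ and $S'$ is good. Then the pairs of $S'$ that do not lie inside $S$ have total weight at least $h(\binom b2-\binom j2)-2L^{7/4}$. These weights are independent of those in $S$, so the Chernoff bound gives
\[
\bbP(S'\text{ is good}\mid S\text{ is good})\le\exp\Big(-\gamma\tbinom b2+\gamma\tbinom j2+O(L^{7/4})\Big).
\]
The fraction of $S'$ with $|S\cap S'|=j$ is at most $(b^2/N)^j$. Hence the number $Z$ of good sets satisfies
\[
\frac{\bbE Z^2}{(\bbE Z)^2}\le e^{O(L^{7/4})}\sum_{j=0}^b\Big(\frac{b^2e^{\gamma b/2}}N\Big)^j=e^{O(L^{7/4})}.
\]
So $F=\max_SH(S)$ is at least $h\binom b2-L^{7/4}$ with probability at least $e^{-O(L^{7/4})}$.

The function $F$ is convex and $b$-Lipschitz in independent variables with values in $[-1,1]$. Talagrand's inequality \cite{Tal96} states that such a function satisfies $\bbP(|F-\mathrm{med}\,F|\ge z)\le4e^{-z^2/(16b^2)}$. Therefore $\mathrm{med}\,F\ge h\binom b2-O(L^{15/8})$, and $F\ge h\binom b2-o(L^2)$ with probability $1-o(1)$. Let $h\uparrow g(2s/a)$.
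\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For each block choose $s_d\in(0,\delta/2)$ that attains the maximum in \eqref{eq:W} to within $\eps/(2D)$. Reserve disjoint sets $V_1,\dots,V_D$ of $\lfloor n/L^2\rfloor$ vertices. Start from $B=\emptyset$, and do the following for $d=1,\dots,D$.
\begin{enumerate}
\item Query all pairs between $V_d$ and $B$. Let $U$ consist of the $\lfloor n^{s_d}/L^3\rfloor$ vertices $u\in V_d$ with the largest $H(\{u\},B)$.
\item Query all pairs in $U$. Add to $B$ a subset of $U$ of size $\lfloor x_dL\rfloor-\lfloor x_{d-1}L\rfloor$ that maximizes $H$.
\end{enumerate}
The first step makes no queries when $d=1$, so there are $2D-1$ rounds. The number of queries is at most $D(nm/L^2+n^\delta/L^6)\le n^\delta$ for large $n$.

Consider one block, with $x=x_{d-1}$, $a=x_d-x$ and $s=s_d$. Suppose that $x>0$, and let $0<h<g((1-s)/x)$. Given $B$, the sums $H(\{u\},B)$ for $u\in V_d$ are independent. By Cram\'er's theorem, each is at least $h|B|$ with probability $n^{-x\psi^*(h)+o(1)}$, and $x\psi^*(h)<1-s$ by \eqref{eq:dual}. So with probability $1-o(1)$, every $u\in U$ has $H(\{u\},B)\ge h|B|$. Taking $h$ close to $g((1-s)/x)$, the weight between the new block and $B$ is at least $(\varphi(xa,(1-s)a)-\eps/(4D))L^2$. This is trivially true when $x=0$.

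The weights inside $U$ are independent of everything revealed before the second step. By Lemma~\ref{lem:block}, the weight inside the block is at least $(\varphi(a^2/2,sa)-\eps/(4D))L^2$ with probability $1-o(1)$. Summing over $d$ completes the proof.
\end{proof}

\small
\normalsize

\appendix

\section{Reduction to Finitely Supported Weights}\label{app:general}

Fix $\eps>0$. Partition $\mathbb R$ into finitely many intervals, and let $\tilde X_e$ be the conditional mean of $X_e$ given the interval that contains it. All exponential moments of $X_e$ are finite. So by taking the bounded intervals short and the two unbounded ones far out, we can ensure that $\tilde X_e$ is non-constant and
\[
\log\bbE e^{|X_e-\tilde X_e|/\eps}\le1.
\]
Let $\tilde H$, $\tilde\psi$, $\tilde\varphi$ and $\widetilde\ALG$ be defined using $\tilde X$. By Markov's inequality and a union bound, with probability at least $1-e^{-L^2}$ every $m$-set $S$ satisfies
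\begin{equation}\label{eq:approx}
|H(S)-\tilde H(S)|\le\eps\big(m^2+mL+L^2\big).
\end{equation}

Jensen's inequality gives $\tilde\psi\le\psi$. If $1/\theta=1/\tilde\theta+\eps$, then H\"older's inequality gives $\psi(\theta)/\theta\le\tilde\psi(\tilde\theta)/\tilde\theta+\eps$. Hence $\tilde\varphi(w,c)\le\varphi(w,c)\le\tilde\varphi(w,c)+\eps(w+c)$, and so
\begin{equation}\label{eq:approx-alg}
0\le\ALG-\widetilde\ALG\le\eps(\alpha^2/2+\alpha).
\end{equation}
The same bound holds for the value of each fixed partition.

An algorithm for $\tilde X$ can be run on $X$, because $\tilde X_e$ is a function of $X_e$. An algorithm for $X$ can be run on $\tilde X$ as a randomized algorithm, which samples $X_e$ from its conditional law given $\tilde X_e$. Neither simulation changes the number of queries or rounds. Since $\eps$ is arbitrary, \eqref{eq:approx} and \eqref{eq:approx-alg} transfer Theorems~\ref{thm:hard} and \ref{thm:alg} from $\tilde X$ to $X$. The total failure probability in Theorem~\ref{thm:hard} is at most $e^{-2L^{3/2}}+e^{-L^2}\le e^{-L^{3/2}}$ for large $n$. Finally, multiplying the weights by a positive constant multiplies both $H$ and $\varphi$ by that constant, so we may assume $|\tilde X_e|\le1$.

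\end{document}
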